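# Wrapped Branes and the Gromov Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the ways in which Wilson lines can bind D-branes wrapped on a three-cycle with arbitrary fundamental group. The logarithm of the number of bound branches with at most $N$ branes grows like $N^2$ if and only if the Gromov norm of the cycle is nonzero, and is $O(N\log N)$ otherwise. The coefficient of $N^2$ is at most a universal multiple of the norm. As an application we construct hyperbolic cycles on which $N$ D3-branes have $e^{cN^2}$ isolated BPS bound states.

## 1. Introduction

Gopakumar and Vafa [1] discovered that Wilson lines can bind D-branes. If a supersymmetric cycle has a finite fundamental group $G$, each irreducible representation, of dimension $d_i$, gives a bound state of $d_i$ branes. The size of this spectrum is fixed by $\sum d_i^2=|G|$. They remarked that the mechanism also works for isolated unitary representations of an infinite group. Among three-manifolds only the spherical space forms have finite $G$, so it is natural to ask how large the spectrum is on all the others.

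In this note we show that the answer is governed by hyperbolic volume. As soon as a three-cycle has one hyperbolic piece, the logarithm of the number of ways of binding up to $N$ branes grows like $N^2$. This is the power of the charge that appears in the entropy of a four dimensional black hole. Without a hyperbolic piece the growth is at most $N\log N$.

Flat connections on three-cycles have been counted in rank one [2] and, for Seifert manifolds, in rank two [3]. Cohomological counts have been defined and studied in [4,5]. For any fixed group, Milnor's theorem [6] gives an upper bound $e^{O(N^2)}$. The same bound is known for Kazhdan groups [7], and Pisier [8] showed that a variant of it is sharp when the group may vary with $N$. We know of no earlier lower bound of this order for a three-manifold, and of no upper bound in terms of its volume.

## 2. D-branes and infinite fundamental group

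Let $C$ be a closed connected oriented three-manifold and $G=\pi_1(C)$. With any real analytic metric, $C$ is special Lagrangian in some noncompact Calabi-Yau threefold [9], so we can wrap $N$ D3-branes on it. As in [1] we use the worldvolume gauge theory, whose flat connections form the space $\mathrm{Hom}(G,U(N))/U(N)$. Normal deformations of the cycle will be included in section 5.

Let us call a connected component of this space a *branch*. The branes can separate exactly where the holonomy is reducible [1]. We therefore call a branch *bound* if the holonomy is irreducible at all of its points. Let $v(N)$ be the number of branches and $b(N)$ the number of bound ones, and put
$$B(N)=\sum_{k\le N}b(k).$$
For finite $G$, $b(N)$ is the number of irreducible representations of dimension $N$, which is the count of [1].

An irreducible $\rho$ is *nondegenerate* if $H^1(C,\mathrm{ad}\,\rho)=0$. It is then an isolated point at which only the center of mass multiplet is massless, and by the argument of [1] it gives one BPS hypermultiplet. On other bound branches there remains a quantum mechanics problem, which we do not solve here.

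Recall that the Gromov norm $\|C\|$ is, up to a universal factor, the total volume of the hyperbolic pieces in the geometric decomposition of $C$. It is additive under connected sums [10]. We will prove the following.

**(A)** *There is a universal constant $\kappa$ such that, for every $C$,*
$$\log v(N),\ \log B(N)\ \le\ \kappa\|C\|N^2+O_C(N\log N).$$

**(B)** *If $\|C\|>0$, there is $c>0$ such that $v(N)\ge e^{cN^2}$ and $B(N)\ge e^{cN^2}$ for all large $N$. Even the number of Chern-Simons invariants of flat $U(N)$ connections is at least $e^{cN^2}$.*

**(C)** *There are infinitely many hyperbolic rational homology spheres which, for every large $N$, carry at least $2^{n(n+1)/2}$ nondegenerate flat $U(N)$ connections, where $n=\lfloor N/10\rfloor$.*

It is enough to prove (A) and (B) for $v(N)$. For (A) this is clear. For (B), note that every branch contains a direct sum of points of bound branches, by induction on $N$. Hence
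$$v(N)\le\sum_{\lambda\vdash N}\ \prod_i b(\lambda_i). \tag{2.1}$$
By (A), $b(k)\le e^{Kk^2}$ for some $K$ and all $k$. Suppose $v(N)\ge e^{cN^2}$ and put $\delta=c/2K$. In each term of (2.1), the parts $\lambda_i\le\delta N$ together contribute at most $e^{cN^2/2}$. There are at most $1/\delta$ other parts, and at most $2^N$ partitions. Thus $B(N)^{1/\delta}\ge2^{-N}e^{cN^2/2}$, which is (B) with a smaller $c$.

### 2.1. The upper bound

Since $v(N)$ is multiplicative under connected sums and equals 1 for $S^1\times S^2$, we may assume $C$ is irreducible. We cut it along tori into Seifert and hyperbolic pieces. The Seifert pieces can be cut further into solid tori and copies of $P\times S^1$, where $P$ is a pair of pants.

By the theorem of Jørgensen and Thurston [11], removing cusps and some solid tori from the hyperbolic pieces leaves a manifold $X$ triangulated by $t\le\kappa_0\|C\|$ tetrahedra, with $\kappa_0$ universal. It may be empty or disconnected. By inserting copies of $T^2\times I$, cut up in the same way, we arrange that no torus has the same piece, or $X$, on both sides.

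Choose a frame at each vertex of $X$ and at one point of each torus not in $\partial X$. Let $\mathcal R$ be the compact space of framed flat connections for which all parallel transports within the tori are diagonal. It maps onto the moduli space. From a point of $\mathcal R$ let us record only the matrices on the edges of $X$ and the $O(N)$ diagonal entries $\theta$ of the holonomies on the tori. This gives a map onto a compact semialgebraic set $\mathcal S$.

The fibers of this map are connected. On a solid torus the connection is determined by $\theta$. On $P\times S^1$, let $h_j,d_j$ be the diagonal holonomies of the circle and of the $j$-th boundary of $P$. We must solve
$$g_jh_jg_j^{-1}=h_1,\qquad d_1\,(g_2d_2g_2^{-1})\,(g_3d_3g_3^{-1})=1$$
for $g_2,g_3$. On each eigenspace of $h_1$ this asks for two matrices in given conjugacy classes with a given product. After rescaling into $SU(k)$, the solutions form a fiber of a group valued moment map, and such fibers are connected [12, Theorem 7.2]. The remaining freedom in $g_j$ is the centralizer of $(h_j,d_j)$, which is also connected. So $v(N)$ is at most the number of components of $\mathcal S$.

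Take a point $y\in\mathcal S$ and lift it to $\mathcal R$. On each $P\times S^1$ decompose the connection into irreducible summands, and record which diagonal entries on the three boundary tori belong to which summand. We call this record a type $\tau$. There are $N^{O(N)}$ types. Let $\mathcal S_\tau$ be the real algebraic set defined by the following equations:

- unitarity, flatness on $X$, and diagonal boundary holonomies given by $\theta$;
- trivial holonomy on the meridian of each solid torus;
- for each summand, equality of all its entries of $h_1,h_2,h_3$, and the condition that its entries of $d_1,d_2,d_3$ have product 1.

Then $y\in\mathcal S_\tau$, and a neighborhood of $y$ in $\mathcal S_\tau$ lies in $\mathcal S$. To see the second point, consider on one summand the map $(g_j)\mapsto\prod g_jd_jg_j^{-1}$ into the special unitary group. The cokernel of its differential is the traceless commutant of the three factors, which is zero. By the implicit function theorem the solution persists under every small change of the $d_j$ obeying the determinant condition.

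A generic linear function $\ell$ has a unique maximum on each component of $\mathcal S$. By what we just showed, each of these is a strict local maximum of $\ell$ on some $\mathcal S_\tau$. The equations involving $\theta$ take only $O(N)$ multiplications. After introducing the partial products as variables, $\mathcal S_\tau$ is therefore cut out by quadrics $f_a$ in $D\le12tN^2+O(N)$ real variables.

On such a set $\ell$ has at most $3^D$ strict local maxima. Indeed, surround any finite number of them by small disjoint balls. For large $T$ the quartic $\ell-T\sum f_a^2$ has an interior maximum in each ball. A small generic linear perturbation makes these critical points nondegenerate, and Bézout's theorem applies to the cubic gradient. We conclude that
$$v(N)\le N^{O(N)}\,3^{12tN^2},$$
which proves (A).

## 3. Examples based on hyperbolic three-cycles

We now prove (C). We first write matrix equations with many solutions, then turn them into the relations of a group, and finally pass to a three-manifold.

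Section 4 will need quantitative control, so let us set this up now. Let $n$ be large and $m=2n$. A quantity is *tame* if it is bounded by $\exp(n^K)$, with $K$ independent of $n$ and of the solution considered. The letter $L$ denotes a tame bound and $K$ a constant, and both may change from line to line. The usual matrix norms differ only by tame factors.

### 3.1. A matrix equation with many solutions

Consider a fixed finite system $f(X)=0$ of integer polynomial equations in a list $X$ of $m\times m$ matrices and their adjoints. We call a solution *stiff* if it is tame and every variation $\dot X$ lies within $L\|df(\dot X)\|$ of $[\xi,X]$ for some antihermitian $\xi$.

Stiff solutions can be built in steps. Suppose we add a tame matrix, with equations whose linearization in that matrix has a tame left inverse. The result is again stiff. Indeed, subtracting $[\xi,\cdot\,]$ makes the old variations small without changing $df$, and the new equations then bound the new variation.

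We start from $D=\mathrm{diag}(1,\dots,m)$ and the shift $Se_k=e_{k+1}$, $Se_m=0$, subject to
$$D=D^*,\qquad[D,S]=S,\qquad SS^*S=S,\qquad(D-1)(1-SS^*)=0 .$$
This solution is stiff, as we see by working up to errors $L\|df\|$. A conjugation makes $\dot D$ diagonal. The second equation then kills $\dot S$ off the subdiagonal and makes $\dot D$ scalar, and the $(1,1)$ entry of the fourth kills this scalar. A diagonal conjugation makes $\dot S_{k+1,k}$ real, and the third equation kills it.

Let $P_1=1-SS^*$, the projector on $e_1$. We may now add any of the following.

1. Sums, products, adjoints and tame inverses.
2. Any diagonal projector $\Pi$, with $[D,\Pi]=0$ and $\Pi^2=\Pi$.
3. A tame diagonal matrix $U$ given by a polynomial recursion, with $[D,U]=0$, $UP_1=U'P_1$ and $US=S\,p(U,U'')$. Here $U',U''$ stand for diagonal matrices already present. The linearized recursion multiplies errors by at most $m$ tame factors, and their product is tame.
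4. The last entry of such a $U$ as a scalar matrix $T$, with $[D,T]=[S,T]=0$ and $(T-U)(1-S^*S)=0$.

From a scalar $t$ with $t^{\pm1}$ tame we obtain in this way $t^D$, $t^{D^2}$ and $t^m$. We also obtain $\Delta_{ik}=t^{ik}$, from the triangular linear equation $\Delta=t^D(1-S)^{-1}P_1+t^D\Delta S^*$. Starting from $\frac12$, we get the scalars
$$q=2^{-m^3},\qquad\eta=4^{-m^7},\qquad\eta^n=2^{-m^8},\qquad\epsilon=2^{-2^{m-1}},$$
the last by repeated squaring. We never invert $\epsilon$. Note that $L\epsilon\to0$ for every tame $L$.

Let $\Pi$ project on the first $n$ coordinates. Multiplying a suitable $\Delta$ by diagonal matrices, we get the matrices whose last $n$ rows vanish and whose other entries are
$$R_{ik}=q^{(k-2i)^2},\qquad W_{ik}=q^{-(k-2i)^2}\,2^{mi+k}.$$
The main step is to add a matrix $Y$ obeying
$$Y=\Pi Y,\qquad\big(\eta^{-D}Y\eta^D+\eta^{n+1}\eta^DY\eta^{-D}\big)R^*=0,\qquad Y(Y-R)^*=0. \tag{3.1}$$
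As in Viro's patchworking [13], the weights are chosen so that each equation has a dominant part.

Write $Y_{ik}=R_{ik}y_{ik}$ for $i\le n$. We call the entries with $1\le k-i\le n$ the band, and denote them by $x_{ij}=y_{i,i+j}$. The bracket in (3.1) multiplies $Y_{ik}$ by $\eta^{k-i}+\eta^{n+1+i-k}$. This is at most $2\eta$ in the band and at least 1 outside it.

Each row has exactly $n$ entries outside the band. The corresponding $n\times n$ minor of $R$ is a monomial times a Vandermonde determinant, so it is nonzero. Since $q^{-m^2}R$ has integer entries, the minor is at least $q^{nm^2}$ in size, and the inverse matrix has entries at most $n!\,q^{-nm^2}\le2^{m^6}$. The second equation thus expresses the $y_{ik}$ outside the band as linear functions of $x$, of size at most
$$2n^2\eta\,2^{m^6}q^{-m^2}\max|x_{ij}|\ \le\ q^2\max|x_{ij}|.$$

Now use $(k-2i)^2+(k-2j)^2=2(k-i-j)^2+2(i-j)^2$. The $(i,j)$ entry of the third equation, divided by $q^{2(i-j)^2}$, becomes
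$$x_{ij}(\bar x_{ji}-1)+\sum_{k\ne i+j}q^{2(k-i-j)^2}\,y_{ik}(\bar y_{jk}-1)=0. \tag{3.2}$$
For $\max|x_{ij}|\le2$, the sum and its derivative are $O(q^2)$ in the supremum norm.

The first term vanishes at every symmetric $n\times n$ matrix $s$ of zeros and ones. Its linearization there is $-\dot x_{ij}$ if $s_{ij}=0$ and $\overline{\dot x_{ji}}$ if $s_{ij}=1$, which is an isometry. Hence (3.2) has a solution $x=s+O(q^2)$, at which its linearization has an inverse of norm at most 2. The eliminations above cost only tame factors, so we have found $2^{n(n+1)/2}$ stiff solutions.

They are distinguished by a trace:
$$z_s=\mathrm{Tr}\,YW^*=\sum_{i,j}s_{ij}\,2^{mi+i+j}+o(1). \tag{3.3}$$
The sums on the right are distinct integers, since all the exponents are distinct.

Finally we add $Z=\epsilon YW^*$ and a diagonal projector $Q$. By naming intermediate sums, products and adjoints, we bring every equation to the form
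$$1+\sum_{a=2}^5U_a^*V_a=0, \tag{3.4}$$
where each $U_a,V_a$ is an unknown or one of the constants $0,\pm1$. One term can cancel the 1, and three terms suffice for each operation. The solutions remain stiff, because the old linearized equations are tame combinations of the new ones.

### 3.2. From matrices to Wilson lines

Let $\rho$ be a unitary representation of a finitely presented group. A variation assigns $u(g)\in\mathfrak u(N)$ to each generator, and extends to words by $u(gh)=u(g)+\mathrm{Ad}\rho(g)\,u(h)$. Let $d^1u$ be the list of its values on the relators, and put $d^0\xi(g)=\xi-\mathrm{Ad}\rho(g)\,\xi$. We call $\rho$ *stiff* if
$$\|\xi\|\le L\|d^0\xi\|\quad(\mathrm{Tr}\,\xi=0),\qquad\quad\mathrm{dist}(u,\mathrm{im}\,d^0)\le L\|d^1u\|. \tag{3.5}$$
A stiff representation is irreducible and has $H^1(\mathrm{ad}\,\rho)=0$. Since $\mathrm{Ad}\rho$ is isometric, the value of $u$ on any fixed consequence of the relators is $O(\|d^1u\|)$. In particular stiffness does not depend on the presentation.

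We encode (3.4) by reflections, in the spirit of the von Staudt constructions of Kapovich and Millson [14]. Let $N=5m+j$ with $0\le j\le9$, and split $\mathbb C^N$ into five blocks $\mathbb C^m$ and a sixth block $\mathbb C^j$. Choose $Q$ with kernel of dimension $j$, and an isometry $\iota$ from $\mathbb C^j$ onto this kernel. The finite group $\Lambda=(\mathbb Z_2\wr S_5)\times\mathbb Z_2$ acts by permuting the first five blocks and by sign changes $\sigma_1,\dots,\sigma_6$.

To a block column we associate the reflection that is $-1$ on its range. The generators of our group $\Gamma$ are the elements of $\Lambda$ and the reflections in the following columns:
$$\mathbf c_X=(-X^*,1,0,0,0,0)\quad\text{for each unknown }X,$$
$$\mathbf U=(1,U_2,\dots,U_5,0),\quad\mathbf V=(1,V_2,\dots,V_5,0)\quad\text{for each equation (3.4)},$$
$$\mathbf w=(\iota,0,0,0,0,1).$$
We write $r_X$ for the reflection in $\mathbf c_X$. For $X=0,\pm1$ it is an element of $\Lambda$.

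The relations are the multiplication table of $\Lambda$, the squares of the reflections, and the commutation of the reflections in the following orthogonal pairs:

1. each column and each block displayed in it as 0;
2. $\mathbf U$ and $(2\,a)\mathbf c_{U_a}$, where $(2\,a)$ exchanges blocks 2 and $a$, and likewise for $\mathbf V$;
3. $\mathbf U$ and $\mathbf V$;
4. $\mathbf w$ and $\mathbf c_Q$, and also $\mathbf w$ and $\sigma_6\mathbf w$.

This presentation does not depend on $N$ or $s$, and each solution gives a representation $\rho_s:\Gamma\to U(N)$. An intertwiner between two of them commutes with $\Lambda$ and so conjugates the unknowns. By (3.3) the $\rho_s$ are therefore inequivalent.

Let us show that they are stiff. Put $e=\|d^1u\|$ and work up to errors $Le$. Averaging over $\Lambda$ gives a coboundary whose subtraction makes $u$ vanish on $\Lambda$. The relations $r^2=1$ then say that each reflection varies through reflections. Its variation thus comes from a variation of its column that keeps the displayed block 1 fixed, and the two have the same size up to tame factors.

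Suppose $\mathbf c^*\mathbf c'=0$, and let $p=\mathbf c(\mathbf c^*\mathbf c)^{-1}\mathbf c^*$ and $p'$ be the corresponding projectors. Differentiating, we find
$$\mathbf c^*\,\frac{d}{dt}[p,p']\;\mathbf c'=\frac d{dt}(\mathbf c^*\mathbf c').$$
So each linearized commutation relation gives the corresponding linearized orthogonality. By relation 1 the zero blocks do not vary. By relation 2 the entries of $\mathbf U,\mathbf V$ vary with the corresponding unknowns. Relation 3 then gives the linearization of (3.4).

By section 3.1, an element of $\mathfrak u(m)$ acting on the five blocks now removes the variations of all the unknowns. Relation 4 gives $Q\dot\iota=0$ and $\iota^*\dot\iota+\dot\iota^*\iota=0$. Thus $\dot\iota$ is removed by an element of $\mathfrak u(j)$, which moves no other generator. This proves the second inequality of (3.5).

For the first, work up to errors $L\|d^0\xi\|$. Commuting with $\Lambda$ puts $\xi$ in $\mathfrak u(m)\oplus\mathfrak u(j)$. Commuting with $r_D$ and $r_S$ makes its first component scalar. The reflection in $\mathbf w$ makes the second component the same scalar.

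We will need three elements of $\Gamma$ with very small holonomy. In terms of block matrix units $e_{ab}$,
$$r_X\sigma_2=1+2(e_{21}X-e_{12}X^*)+O(\|X\|^2).$$
Let $\pi$ be the cyclic permutation of the blocks $1,2,3$, and set
$$\gamma_1=r_\epsilon\sigma_2,\qquad\gamma_2=\pi\,r_\epsilon\sigma_2\,\pi^{-1},\qquad\gamma_3=\pi^2\,r_Z\sigma_2\,\pi^{-2}.$$
Then $\rho_s(\gamma_i)=e^{\alpha_i}$ with $\|\alpha_i\|\le L\epsilon$. To leading order $[\alpha_1,\alpha_2]=4\epsilon^2(e_{13}-e_{31})$ and $\alpha_3=2(e_{13}Z-e_{31}Z^*)$, so
$$\mathrm{Tr}\,[\alpha_1,\alpha_2]\alpha_3=-16\,\epsilon^3\,\mathrm{Re}\,z_s+O(L\epsilon^4). \tag{3.6}$$

### 3.3. From Wilson lines to a three-cycle

A three-manifold group mapping onto $\Gamma$ will in general have extra deformations. We remove them, for all $N$ at once, by surgery with a large framing. Surgery has been used to control homology in this way for finite groups [15].

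Write $\Gamma=\langle x_1,\dots,x_g\mid w_1,\dots,w_l\rangle$, and represent the relators by a link in $\#^g(S^1\times S^2)$. By Myers' theorem [16], this link is homotopic to one with hyperbolic exterior $J$. Choose longitudes $\lambda_i$ mapping to $w_i$, and meridians $\mu_i$ with $\mu_i\cdot\lambda_i=1$ on $\partial J$. Let $M$ be the Dehn filling that kills all the $\lambda_i\mu_i^p$.

By Thurston's Dehn surgery theorem [10], $M$ is hyperbolic for large $p$, and infinitely many distinct manifolds arise. It bounds a four dimensional handlebody with fundamental group $\Gamma$, and $\pi_1M$ maps onto $\Gamma$. We claim that for large $p$, independent of $N$, every $\rho_s$ is stiff as a representation of $\pi_1M$.

Include the $\mu_i$, the $\lambda_i$ and lifts $\tilde x_k$ of the $x_k$ among the generators of $\pi_1J$. Let $u$ be a variation for $\pi_1M$, and put $e=\|d^1u\|$ and $y_i=u(\mu_i)$. Let $u_0$ be the cocycle pulled back from the free group with $u_0(\tilde x_k)=u(\tilde x_k)$. We use Hilbert-Schmidt norms, so that the constants $K$ below depend only on the link.

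Every generator of $\pi_1J$ is a word in the $\tilde x_k$ times a product of conjugates of the $\mu_i^{\pm1}$. Since $\rho_s(\mu_i)=1$, we have $u(h\mu_ih^{-1})=\mathrm{Ad}\rho_s(h)\,y_i$. Hence
$$\|u-u_0\|\le K(\|y\|+e). \tag{3.7}$$
As $\rho_s(\lambda_i)=1$ too, the filling relation reads $\|u(\lambda_i)+py_i\|\le e$. Therefore
$$\|u_0(\lambda_i)+py_i\|\le K(\|y\|+e). \tag{3.8}$$

Next triangulate $J$ and represent each edge by a fixed word. This makes $u$ and $u_0$ twisted simplicial cochains, with $\delta u=O(e)$ and $\delta u_0=0$. On each boundary torus the coefficients are trivial and $u_0(\mu_i)=0$. Stokes' theorem for the cup product of $u$ and $u_0$ then gives
$$\Big|\sum_i\langle y_i,u_0(\lambda_i)\rangle\Big|\le Ke\|u_0\|.$$
Inserting (3.8), we obtain
$$(p-K)\|y\|^2\le Ke\,(\|y\|+\|u_0\|). \tag{3.9}$$

Fix $p\ge K+1$. Subtracting a coboundary from $u$ changes neither $y$ nor $e$. By stiffness for $\Gamma$ and (3.8), we may therefore assume $\|u_0\|\le L(\|y\|+e)$. Then (3.9) gives $\|y\|\le Le$, and (3.7) gives $\|u\|\le Le$. The first inequality of (3.5) is inherited from $\Gamma$, so the claim follows.

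In particular $H^1(M,\mathrm{ad}\,\rho_s)=0$. Its trace part gives $b_1(M)=0$, so $M$ is a rational homology sphere. This proves (C).

## 4. Cycles of nonzero Gromov norm

To reach every cycle with $\|C\|>0$ we will pass through a finite cover, and this does not preserve nondegeneracy. We need another way to keep the branches apart, and the Chern-Simons invariant provides one.

For a $U(N)$ connection $A$ on a closed oriented three-manifold, let $cs(A)\in\mathbb R/\mathbb Z$ be the integral of $\frac1{4\pi^2}\mathrm{Tr}\,F\wedge F$ over a four-manifold to which $A$ extends. This invariant is constant on branches. It is additive under direct sums and under cutting and pasting, and it is multiplied by the degree under pullback [17]. We also have
$$cs(A+a)-cs(A)=\frac1{4\pi^2}\int\mathrm{Tr}\Big(a\wedge(F_A+F_{A+a})-\tfrac13\,a\wedge a\wedge a\Big). \tag{4.1}$$

On $M$ all the $\rho_s$ have $cs=0$, since they extend flatly over the handlebody. We will modify $M$ so that $cs$ measures (3.6).

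### 4.1. Gluing in a three-torus

Let $H\subset M$ be a regular neighborhood of a bouquet of three loops that map to $\gamma_1,\gamma_2,\gamma_3$, and let $E$ be its exterior. Identify $H$ with a neighborhood of the three coordinate circles in $T^3$. The complement of the latter is another handlebody $H'$ of genus three. We define
$$M'=E\cup H'.$$
This is Matveev's Borromean surgery [18]. Let us show that each $\rho_s$ has a nearby flat connection on $M'$.

Choose a Heegaard splitting $M=H_+\cup_\Sigma H_-$ of some genus $g$, in which $H_+$ is a boundary connected sum of $H$ and a handlebody $H_0$. Replacing $H$ by $H'$ gives a splitting of $M'$. We identify the fundamental groups of both versions of $H_+$ with the free group on $x_1,\dots,x_g$. Here $x_1,x_2,x_3$ are bases of $\pi_1H$ and $\pi_1H'$ that map to the coordinate circles of $T^3$.

A loop in $\Sigma$ thus gives two words. For a loop on the $H_0$ side they agree. For a loop on the $H$ side they have the same image in $\pi_1T^3$, so they differ by a product of commutators in $x_1,x_2,x_3$. When these three matrices are within $L\epsilon$ of 1, such a product is $1+O(L\epsilon^2)$ and has derivative $O(L\epsilon)$. The two words of any fixed loop in $\Sigma$ therefore agree to this accuracy.

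Take standard generators of $\pi_1\Sigma$ whose $b$-curves bound discs in $H_-$, and call their words $a_i,b_i$ for $M$ and $a_i',b_i'$ for $M'$. The $b_i$ are the relators of $\pi_1M$ and the $b_i'$ those of $\pi_1M'$. The $a_i$ generate $\pi_1M$. In the free group,
$$\prod_i a_ib_ia_i^{-1}b_i^{-1}=1,\qquad\prod_i a_i'b_i'a_i'^{-1}b_i'^{-1}=1. \tag{4.2}$$

For $u\in\mathfrak u(N)^g$, let $\Phi_i(u)$ be the logarithm of $b_i'$ evaluated at $x_k=e^{u_k}\rho_s(x_k)$. For $\|u\|\le L\epsilon$ we have
$$\Phi(0)=O(L\epsilon^2),\qquad d\Phi(u)=d^1+O(L\epsilon).$$
Let $\mathcal P$ be the orthogonal projector on $\mathrm{im}\,d^1$. By stiffness, $d^1$ has a tame right inverse $\mathcal G$ on its image. The map $u\mapsto-\mathcal G\mathcal P(\Phi(u)-d^1u)$ is then a contraction of a ball of radius $L\epsilon^2$. At its fixed point, $y=\Phi(u)$ is $O(L\epsilon^2)$ and orthogonal to $\mathrm{im}\,d^1$.

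The Bianchi identity (4.2) forces $y$ to vanish. Define
$$d^2y=\sum_i(\mathrm{Ad}\rho_s(a_i)-1)\,y_i.$$
The first identity in (4.2) gives $d^2d^1=0$, and the second gives $\|d^2y\|\le L\epsilon^2\|y\|$. The adjoint of $d^2$ is, up to sign, $d^0$ for the generators $a_i^{-1}$. By (3.5), $d^2$ therefore has rank $N^2-1$, and its nonzero singular values are at least $1/L$.

Since $\ker d^1=\mathrm{im}\,d^0$ also has dimension $N^2-1$, counting dimensions gives $\mathrm{im}\,d^1=\ker d^2$. Hence $y\perp\ker d^2$ and $\|y\|\le L\|d^2y\|\le L\epsilon^2\|y\|$, so $y=0$.

We have thus found a representation $\rho_s'$ of $\pi_1M'$. Loops in $\Sigma$ generate $\pi_1E$, and on fixed generators $\rho_s'$ and $\rho_s$ differ by $O(L\epsilon^2)$.

### 4.2. The Chern-Simons invariants

We will use the following fact twice. Suppose two unitary connections on a fixed compact connected manifold have curvatures at most $\delta$ in operator norm. Suppose also that their holonomies along fixed generators of $\pi_1$ differ by at most $\delta$. Then, for small $\delta$, the bundles can be identified so that the connections differ by at most $K\delta$, with $K$ independent of $N$.

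To see this, cover the manifold by finitely many balls (half-balls at the boundary). Transport the identification of the base fibers along fixed paths to their centers, and then radially. The resulting local isomorphisms have covariant derivatives $O(\delta)$. They differ by $O(\delta)$ on overlaps, because the relevant loops are homotopic to fixed words through homotopies of bounded area. Their average under a partition of unity thus has covariant derivative $O(\delta)$, and so does its unitary polar part.

Let $A,A'$ be the flat connections of $\rho_s,\rho_s'$, and take $\delta=L\epsilon^2$. On $E$ we may write $A'=A+a$ with $a=O(\delta)$. Let $\chi$ be a cutoff supported in a collar of $\partial E$ and equal to 1 near $\partial E$. Define $\hat A$ on $M'$ to be $A+\chi a$ on $E$ and $A'$ on $H'$. On $E$ its curvature is $d\chi\wedge a+(\chi^2-\chi)a\wedge a=O(\delta)$. By (4.1),
$$cs(\hat A)=cs(A')+O(N\delta^2).$$

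Add the collar to $H$ and to $H'$. Outside them $\hat A=A$, so $\hat A|_{H'}$ and $A|_H$ glue to a connection $A_T$ on $T^3$, with
$$cs(\hat A)-cs(A)=cs(A_T).$$
The curvature of $A_T$ is $O(\delta)$, and its holonomies on the coordinate circles are $e^{\alpha_i}$. The constant connection $A_0=-\sum\alpha_i\,dt_i$ has the same two properties. Hence $cs(A_T)=cs(A_0)+O(N\delta^2)$, and by (4.1)
$$cs(A_0)=\pm\frac1{2\pi^2}\,\mathrm{Tr}\,[\alpha_1,\alpha_2]\alpha_3 ,$$
with a sign fixed by the orientation. Using (3.6) and $cs(A)=0$, we arrive at
$$cs(\rho_s')=\mp\frac8{\pi^2}\,\epsilon^3\,\mathrm{Re}\,z_s+O(L\epsilon^4). \tag{4.3}$$
By (3.3), and since $L\epsilon\to0$, these $2^{n(n+1)/2}$ numbers are distinct modulo 1 for large $n$.

### 4.3. Passing to an arbitrary cycle

We now use Sun's virtual domination theorem [19], proved for hyperbolic domains by Liu and Sun. It states that a closed oriented three-manifold of positive Gromov norm has a finite cover admitting a degree one map to any given closed oriented three-manifold. Virtual domination was used to transport volumes of representations in [20].

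Let $\|C\|>0$, and let $\tilde C\to C$ be a cover, of degree $d$, with a degree one map to $M'$. Pull $\rho_s'$ back to $\tilde C$, and push it forward to a flat bundle $V_s$ on $C$ of $d$ times the rank. Let $\hat C\to C$ be the Galois closure, of degree $\hat d$. On $\hat C$ the bundle $V_s$ splits into $d$ pullbacks from $\tilde C$, each by a map of degree $\hat d/d$. Therefore
$$\hat d\;cs(V_s)=\hat d\;cs(\rho_s')\quad\text{in }\mathbb R/\mathbb Z .$$
So the $cs(V_s)$ take at least $2^{n(n+1)/2}/\hat d$ values.

Given $N$, take $n=\lfloor N/10d\rfloor$ and $j=0$, and add trivial summands to reach rank $N$. This yields $e^{cN^2}$ Chern-Simons invariants, and so as many branches, for any $c<\log2/(200d^2)$ and all large $N$. The proof of (B) is complete.

### 4.4. Some checks

For $C=S^3/G$ the norm vanishes. Here $B(N)$ is eventually the number of conjugacy classes of $G$, as in [1], and $v(N)$ grows polynomially. Both agree with (A).

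We can also test the two bounds against each other. By (C), the power $N^2$ in (A) cannot be lowered, even if we count only nondegenerate bound states. The linear dependence on the norm cannot be improved either. The connected sum of $k$ copies of $M$ has norm $k\|M\|$ and has $v_M(N)^k\ge e^{ckN^2}$ branches.

Finally, the number of hypermultiplets formed from $N$ D3-branes on $M$ with nondegenerate Wilson lines has logarithm of order exactly $N^2$. This is the Bekenstein-Hawking scaling with the charge. We do not claim to have counted the states of a black hole. The masses of the lifted modes are only bounded below by $1/L$, so the weak coupling and large volume limits must be taken at fixed $N$. We also do not know whether $M$ is special Lagrangian in a compact Calabi-Yau threefold.

## 5. Complex Wilson lines

So far we have not moved the branes off the cycle. The normal deformations of a special Lagrangian form an adjoint valued one-form, and with them the vacua become the semisimple flat $GL(N,\mathbb C)$ connections [21]. One might worry that branches merge, or cease to be bound, in this larger space.

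Our lower bounds survive. The connections of (C) remain isolated and nondegenerate, since their cohomology vanishes also after complexification. The invariant $cs$ extends to a locally constant $\mathbb C/\mathbb Z$ valued function [17], so for $\|C\|>0$ there are still at least $e^{cN^2}$ branches. There are at most $e^{O(N^2)}$ by [6]. A reducible representation degenerates to a direct sum within its branch, so (2.1) and the argument following it apply unchanged. Thus $\log B(N)$ is of order $N^2$ for complex Wilson lines as well.

The proof of (A) used unitarity, and we have not extended its dependence on $\|C\|$ to the complex case. Our constant $c$ in (B) also depends on the degree of a cover. It would be interesting to know whether $N^{-2}\log v(N)$ converges to a universal multiple of $\|C\|$, in which case the Wilson lines would measure the hyperbolic volume of the cycle exactly.
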